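# The Lasso on thin grids in any dimension: Delaunay simplices and the exact law of the number of spikes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval and Peyré proved that the Lasso on a grid of step $h$ replaces each spike by two neighbouring spikes. Their theorem needs dimension one, spikes lying on the grid, and $\lambda=O(h)$. We remove all three restrictions. In dimension $d$, each spike is generically replaced by the vertices of a simplex of the Delaunay triangulation defined by the Hessian of the dual certificate. This holds uniformly in $\lambda$ and $h$, down to a threshold for $\lambda$ that is sharp up to a constant. We identify the simplex and compute the limiting distribution of the number of recovered spikes, which is given by a determinant. We prove analogous results for continuous basis pursuit. For random finite-dimensional data, the limiting distribution is the same for every discretization by finite dictionaries.

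## 1. Setting and known results

Let $\mathcal H$ be a real Hilbert space and $\varphi\in C^2(\mathbb T^d;\mathcal H)$. Put $\Phi\mu=\int\varphi\,d\mu$ and $\eta_q=\langle q,\varphi(\cdot)\rangle$. The *Blasso* minimizes
$$J(\mu)=\tfrac12\|y-\Phi\mu\|^2+\lambda|\mu|(\mathbb T^d)$$
over all signed measures. The *Lasso* minimizes $J$ over measures on the grid $G=h\mathbb Z^d/\mathbb Z^d$, where $h=1/n$. We identify small balls of $\mathbb T^d$ with balls of $\mathbb R^d$, and write $Q[u]=u^\top Qu$.

Let $m=\sum_{i=1}^N s_ia_i\delta_{x_i}$, with $s_i=\pm1$, $a_i>0$ and distinct $x_i$. Define
$$U\alpha=\sum_i s_i\alpha_i\varphi(x_i),\qquad V\beta=\sum_i s_iD\varphi(x_i)\beta_i,\qquad \Gamma(\alpha,\beta)=U\alpha+V\beta .$$
A pair $(m,p)$, with $p\in\mathcal H$, is **nondegenerate** if $\Gamma$ is injective and
$$\eta_p(x_i)=s_i,\qquad |\eta_p|<1\text{ elsewhere},\qquad H_i:=-s_i\nabla^2\eta_p(x_i)\succ0 .$$
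Then $\Gamma^*p=(\mathbf 1,0)$. We attach to the pair three positive definite $Nd\times Nd$ matrices:
$$A=\operatorname{diag}(a_iI_d),\qquad H=\operatorname{diag}(H_i),\qquad M=V^*V-V^*U(U^*U)^{-1}U^*V .$$
If $y=\Phi m+\lambda p$, expanding the square gives the standard identity
$$J(\mu)-J(m)=\tfrac12\|\Phi(\mu-m)\|^2+\lambda\Big(|\mu|(\mathbb T^d)-\int\eta_p\,d\mu\Big).\tag{1}$$
So $m$ is the unique Blasso solution for this $y$.

A measure $m^0$ satisfies the *non-degenerate source condition* (NDSC) if its operator $\Gamma$ is injective and $(m^0,p_V)$ is nondegenerate, where $p_V=\Gamma(\Gamma^*\Gamma)^{-1}(\mathbf 1,0)$. This is the vanishing-derivatives form of the condition in [1, 2].

**Best previous results.**

* **Lasso.** Duval and Peyré [1, §3] take $d=1$, a measure $m^0$ on the grid satisfying NDSC, and $y=\Phi m^0+w$. If an explicit "natural shift" has no zero component, $h$ is small, $\lambda\le ch$ and $\|w\|\le c\lambda$, then the support consists of each spike and one specified neighbour. For fixed $\lambda$ and $d=1$ they obtain at most two nodes per Blasso spike, without deciding between one and two. Koulouri, Heins and Burger [3] analyse how the weights depend on the position of a single off-grid peak.
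* **Continuous basis pursuit** (C-BP, introduced in [9]). For $d=1$, [1, §5] finds the support for on-grid spikes when $\lambda=O(h^3)$, and lists the possible configurations for fixed $\lambda$. Higher dimensions are left there as future work.
* **Any dimension.** At fixed $\lambda$, error estimates are known, such as $O(h)$ for locations and $O(h^2)$ for the objective [4, 5]. They do not identify the support.
* **Counting.** The minimal support size of the Lasso is almost everywhere the divergence of its prediction map [6]. Poon and Peyré [7] compute the Jacobian of the Blasso prediction map. In [8] they obtain exact spike counts with a different, non-polyhedral estimator.

## 2. New results

### Delaunay cells

For $Q\succ0$ and $\gamma\in\mathbb R^d$, let $\mathcal N_Q(\gamma)$ be the set of minimizers of $Q[k-\gamma]$ over $k\in\mathbb Z^d$. We use the following classical facts [10].

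The polytopes $F=\operatorname{conv}\mathcal N_Q(\gamma)$ are the *cells*, of all dimensions, of a periodic face-to-face subdivision $\operatorname{Del}(Q)$ of $\mathbb R^d$. There are finitely many cells up to translation, and the lattice points of a cell are its vertices. The dual Voronoi face
$$F^*=\{\gamma:\operatorname{vert}F\subset\mathcal N_Q(\gamma)\}$$
is a polytope of dimension $d-\dim F$. A cell has at most $2^d$ vertices, since two vertices congruent modulo $2$ would have a lattice midpoint closer to $\gamma$.

Call $Q$ **generic** if all its cells are simplices. Generic forms are an open set of full measure, and every form is generic when $d=1$.

### The support

A neighbourhood of a pair refers to the variables $(a,x,p)$, with $N$ and the signs fixed. A superscript $0$ marks objects attached to $(m^0,p^0)$.

**Theorem 1.** Fix a nondegenerate pair $(m^0,p^0)$ and $\bar\lambda>0$. There are a neighbourhood $\mathcal U$ of the pair and constants $c,C>0$ with the following property. Let $(m,p)\in\mathcal U$ be nondegenerate, $y=\Phi m+\lambda p$, and $\delta=\max_i\operatorname{dist}(x_i,G)$. Suppose
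$$h\le c,\qquad 0<\lambda\le\bar\lambda,\qquad h\delta\le c\lambda .$$
Then every Lasso solution has the form $\sum_i s_i\mu_i$, where the $\mu_i$ are nonzero positive measures satisfying:

**(a)** The support of $\mu_i$ lies in $B(x_i,Ch)$ and in one cell of $h\operatorname{Del}(H_i^0)$. It has at most $2^d$ points.

**(b)** The mass $\hat a_i$ and barycentre $b_i$ of $\mu_i$ satisfy
$$|\hat a_i-a_i|+|b_i-x_i|\le Ch(\lambda+\delta).$$

**(c)** If all $H_i^0$ are generic, the solution is unique, and the weights of $\mu_i/\hat a_i$ are the barycentric coordinates of $b_i$ in $h\operatorname{Del}(H^0_i)$. Thus $\mu_i$ has at most $d+1$ atoms. If $x_i$ lies in a $d$-simplex at distance more than $Ch(\lambda+\delta)$ from its boundary, the atoms are exactly the vertices of that simplex.

For $B\in GL_d(\mathbb Z)$ we have $\operatorname{Del}(B^\top QB)=B^{-1}\operatorname{Del}(Q)$. So for $d\ge2$ the simplices can be long, and the active nodes need not be corners of the grid cube containing the spike.

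**Corollary 2 (low noise).** Let $m^0$ satisfy NDSC, $y=\Phi m^0+w$ and $\delta_0=\max_i\operatorname{dist}(x_i^0,G)$. With all operators taken at $m^0$, put
$$v=A^{-1}M^{-1}V^*U(U^*U)^{-1}\mathbf 1\in(\mathbb R^d)^N .$$
If $h$, $\lambda$, $\|w\|/\lambda$ and $h\delta_0/\lambda$ are small enough, Theorem 1 applies with reference pair $(m^0,p_V)$. Uniformly in $h$ and $w$,
$$|b_i-x_i^0-\lambda v_i|\le C(\|w\|+h\lambda+h\delta_0)+o(\lambda).\tag{2}$$
Suppose also that the $H_i^0$ are generic.

1. If $x_i^0$ lies in a $d$-simplex of $h\operatorname{Del}(H_i^0)$ at distance more than $C\lambda$ from its boundary, then $\operatorname{supp}\mu_i$ is the vertex set of that simplex.
2. Let $\delta_0=0$. Suppose each $v_i$ points from $0$ into the interior of a $d$-simplex $\Delta_i\in\operatorname{Del}(H_i^0)$ with vertex $0$. If $h$, $\lambda/h$ and $\|w\|/\lambda$ are small enough, then $\operatorname{supp}\mu_i=x_i^0+h\operatorname{vert}\Delta_i$. The union of these sets is the *extended support*, that is, the saturation set of the minimal-norm certificate on $G$.

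For $d=1$ we have $v_i=s_i\rho_i/a^0_i$, where $\rho$ is the natural shift of [1]. Thus the Lasso theorem of [1] is the case $d=1$ of part 2.

**Proposition 3 (sharpness).**

1. Fix a nondegenerate pair $(m,p)$. Suppose the partial derivatives of $\varphi$ of orders $0,1,2$ at the $x_i$ are linearly independent. There is $c>0$ with the following property. If $h\le c$ and a Lasso solution for $y=\Phi m+\lambda p$ has the form $\sum s_i\mu_i$, with $\mu_i\ge0$ supported in $B(x_i,c)$, then $\lambda\ge ch\delta$.
2. The bound $2^d$ in Theorem 1(a) is attained on arbitrarily thin grids.

### Which cell is selected, and how often

Fix a nondegenerate pair, any $\lambda>0$, and $y=\Phi m+\lambda p$. For $F=F_1\times\dots\times F_N$ with $F_i\in\operatorname{Del}(H_i)$, put $F^*=\prod F_i^*$ and
$$W=MA+\lambda H,\qquad T_F=W^{-1}(MA\,F+\lambda H\,F^*)\subset\mathbb R^{Nd}.$$
The matrix $W$ is invertible because $AW\succ0$.

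**Theorem 4.** The polytopes $T_F$ tile $\mathbb R^{Nd}$ periodically.

**(a)** For every $\varepsilon>0$ the following holds for all large $n$. If $nx\in T_F$ is at distance more than $\varepsilon$ from $\partial T_F$, then for every Lasso solution and every $i$, the smallest cell containing $n\operatorname{supp}\mu_i$ is $F_i$.

**(b)** Suppose the $H_i$ are generic, and that $1$ and the $Nd$ coordinates of $x$ are rationally independent. Then the set of $n$ for which $\#\operatorname{supp}\mu_i=k_i$ for all $i$ has a natural density $\pi(k)$, and
$$\sum_k\pi(k)\prod_i t_i^{k_i-1}=\frac{\det(MA_t+\lambda H)}{\det(MA+\lambda H)},\qquad A_t=\operatorname{diag}(t_ia_iI_d).\tag{3}$$

Let $\omega_1,\dots,\omega_{Nd}>0$ be the eigenvalues of $(MA)^{-1}H$. Taking all $t_i$ equal in (3) shows that the total number of recovered spikes is distributed as
$$N+\sum_{j=1}^{Nd}\operatorname{Bernoulli}\Big(\frac1{1+\lambda\omega_j}\Big),\tag{4}$$
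with independent summands.

This also refines the one-dimensional theory. For $d=1$, formula (3) says that the set of doubled spikes equals $S$ with frequency proportional to $\det(M_{S,S})\prod_{i\in S}a_i\prod_{i\notin S}\lambda H_i$. In particular, at fixed $\lambda$ a positive proportion of grids produces no doubling at all.

### Continuous basis pursuit

C-BP minimizes
$$\tfrac12\Big\|y-\sum_{z\in G}\big(u_z\varphi(z)+D\varphi(z)u'_z\big)\Big\|^2+\lambda\sum_z u_z\quad\text{subject to}\quad\|u_z'\|_\infty\le\tfrac h2u_z .$$
Its output is $\sum_{u_z>0}u_z\delta_{z+u'_z/u_z}$. Let $G'=G+\frac h2\mathbf 1$ be the half-grid.

**Theorem 5.** Let $\varphi\in C^3$, and let $(m^0,p^0)$ be nondegenerate with all $s_i=1$. Assume that $e\mapsto H_i^0[e]$ has exactly two maximizers $\pm e_i$ on $\{\pm1\}^d$, and that $D^3\eta_{p^0}(x_i^0)[e_i,e_i,e_i]\neq0$. Choose the sign of $e_i$ to make this number positive. Put
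$$\kappa=h\delta+h^3\quad(d=1),\qquad \kappa=h^2\quad(d\ge2).$$
In the setting of Theorem 1, replace $h\delta\le c\lambda$ by $\kappa\le c\lambda$.

Then every active node of every C-BP solution is near some $x_i$ and satisfies $u_z'=\frac h2u_ze_i$. The output is therefore carried by $G'$. It satisfies Theorem 1(a)–(c), with cells translated by $\frac h2\mathbf 1$ and with $h(\lambda+h)$ in place of $h(\lambda+\delta)$. For the pair $(m^0,p^0)$ it also satisfies Theorem 4, with lattice coordinates $nz-\frac12\mathbf 1$ in place of $nz$.

In the low-noise setting of Corollary 2 we have $\delta\le\delta_0+C\lambda$. For on-grid spikes in dimension one, Theorem 5 therefore covers $Ch^3\le\lambda\le c$. This complements the range $\lambda=O(h^3)$ of [1], which we do not treat. It does not need the twice non-degenerate source condition used there.

### Universality

The last theorem needs no lattice, smoothness or genericity. Let $\dim\mathcal H<\infty$ and fix $\lambda>0$. Let finite sets $\mathcal D_n\subset\mathcal H$ converge in Hausdorff distance to a compact set $\mathcal D$. Let $k_n(y)$ be the smallest number of nonzero coefficients in a solution of
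$$\min_{u\ge0}\ \tfrac12\Big\|y-\sum_{\psi\in\mathcal D_n}u_\psi\psi\Big\|^2+\lambda\sum_\psi u_\psi .$$
This includes the Lasso on arbitrary grids that become dense, with $\mathcal D=\pm\varphi(\mathbb T^d)$. It also includes C-BP written in terms of extreme rays, with $\mathcal D=\varphi(\mathbb T^d)$.

Let $K=\{r:\langle r,\psi\rangle\le\lambda\ \forall\psi\in\mathcal D\}$, and let $P=\mathrm{id}-\operatorname{proj}_K$ be the gridless prediction map.

**Theorem 6.** If $Y$ has a Lebesgue density, then for all $t>0$,
$$\mathbb E\,t^{k_n(Y)}\longrightarrow\mathbb E\det\big(I+(t-1)DP(Y)\big).$$
So $k_n(Y)$ converges in law to a sum of Bernoulli variables that, given $Y$, are independent and have the eigenvalues of $DP(Y)$ as parameters.

Suppose $\mathcal D=\pm\varphi(\mathbb T^d)$ and $y=\Phi m+\lambda p$ with $(m,p)$ nondegenerate. Then this conditional law at $y$ is (4). The same holds for $\mathcal D=\varphi(\mathbb T^d)$ when $m\ge0$.

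For example, let $m^0$ satisfy NDSC, let $\lambda$ be small, and let the noise have a density supported in $\|w\|\le c\lambda$. Then on any sequence of grids that become dense,
$$\lim_n\mathbb P\big(k_n=(d+1)N\big)\ge1-C\lambda .$$
The factor $2$ of [1] thus becomes $d+1$, even when the Hessians are not generic.

## 3. Two geometric lemmas

**Lemma 7.** Fix $Q\succ0$. For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Suppose $\emptyset\ne S\subset\mathbb Z^d$ and
$$Q[k-\gamma]\le\min_{l\in\mathbb Z^d}Q[l-\gamma]+\varepsilon'\qquad\text{for all }k\in S.$$
Then $S$ lies in a cell, and the smallest such cell $F$ satisfies $\operatorname{dist}(\gamma,F^*)\le\varepsilon$.

*Proof.* Otherwise take counterexamples $(S_j,\gamma_j)$ with $\varepsilon'_j\to0$. After lattice translations, $\gamma_j\in[0,1]^d$, so the $S_j$ lie in a fixed finite set. Along a subsequence, $S_j=S$ and $\gamma_j\to\gamma$. Then $S\subset\mathcal N_Q(\gamma)$. Hence $S$ lies in a cell, and its smallest cell $F$ satisfies $\gamma\in F^*$. This is a contradiction. ∎

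The next tiling is a matrix version of Edelsbrunner's mixed complex [11].

**Lemma 8.** The $T_F$ are full-dimensional, cover $\mathbb R^{Nd}$, have disjoint interiors, and satisfy $T_{F+k}=T_F+k$ for $k\in\mathbb Z^{Nd}$. Moreover,
$$\sum_{F\bmod\mathbb Z^{Nd}}\operatorname{vol}(T_F)\prod_it_i^{\dim F_i}=\frac{\det(MA_t+\lambda H)}{\det W}.\tag{5}$$

*Proof.* Put $Q=AH$. Its Delaunay cells in $\mathbb Z^{Nd}$ are the products $F$, with duals $F^*$. Neither depends on $a$.

Let $\ell$ be the convex envelope of the function equal to $\frac12Q[k]$ on $\mathbb Z^{Nd}$ and to $+\infty$ elsewhere. This function is superlinear, so the minimizers of $\ell-\langle Q\gamma,\cdot\rangle$ form the set $\operatorname{conv}\mathcal N_Q(\gamma)$. Hence
$$Q\gamma\in\partial\ell(b)\iff(b,\gamma)\in\mathcal Z:=\bigcup_F F\times F^* .$$
For each $\theta$, the strongly convex function
$$b\mapsto\tfrac12(AMA)[b-\theta]+\lambda\big(\ell(b)-\langle Q\theta,b\rangle\big)$$
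has a unique minimizer. By its optimality condition, exactly one $(b,\gamma)\in\mathcal Z$ satisfies $MA(b-\theta)+\lambda H(\gamma-\theta)=0$. So the linear map $(b,\gamma)\mapsto W^{-1}(MAb+\lambda H\gamma)$ is a bijection from $\mathcal Z$ onto $\mathbb R^{Nd}$.

Each $F\times F^*$ has dimension $Nd$. If $F\ne F'$, then $F\cap F'$ is empty or a proper face of one of them, so $(F\times F^*)\cap(F'\times F'^*)$ has smaller dimension. This proves the tiling. Periodicity follows from $(F+k)^*=F^*+k$.

The volumes of the tiles in one period sum to $1$, that is,
$$\sum_{F\bmod \mathbb Z^{Nd}}\operatorname{vol}(MA\,F+\lambda H\,F^*)=\det(MA+\lambda H).$$
With $M$ and $H$ fixed, the argument is valid for all positive $a_i$. Replacing $a_i$ by $t_ia_i$ amounts to dilating $F_i$ by $t_i$. Since the sum $MA\,F+\lambda H\,F^*$ is direct, this multiplies its volume by $\prod t_i^{\dim F_i}$. This gives (5). ∎

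## 4. Local analysis

Fix $(m^0,p^0)$ and $\bar\lambda$. Constants denoted $C$, and those implicit in $O(\cdot)$, are independent of $h$, $\lambda$ and $(m,p)\in\mathcal U$. They do not grow when $c$ and $\mathcal U$ are shrunk.

Choose small disjoint closed balls $B_i$ centred at $x^0_i$, and $c_0>0$, such that for all $q$ near $p^0$,
$$s_i\eta_q\ge\tfrac12\ \text{ and }\ s_i\nabla^2\eta_q\preceq-c_0I\ \text{ on }B_i,\qquad|\eta_q|\le1-c_0\ \text{ off }\textstyle\bigcup B_i.\tag{6}$$
For small $\mathcal U$, the operators $\Gamma$ are uniformly injective on $\mathcal U$. By (6), every $(m,p)\in\mathcal U$ with $\Gamma^*p=(\mathbf 1,0)$ is nondegenerate and satisfies
$$1-s_i\eta_p(z)\ge\tfrac{c_0}2|z-x_i|^2\qquad(z\in B_i).\tag{7}$$

Let $G_\tau=h(\mathbb Z^d+\tau)$, with $\tau=0$ or $\tau=\frac12\mathbf 1$. Write $\tilde z=nz-\tau$ for lattice coordinates.

**Lemma 9.** Let $\varepsilon>0$. If $h$ and $\|f-s_i\eta_{p^0}\|_{C^2(B_i)}$ are small enough, then $f$ has a unique maximizer $\xi$ on $B_i$, and it is interior. Let $S$ be any nonempty set of maximizers of $f$ on $G_\tau\cap B_i$. Then $S\subset B(\xi,Ch)$, and $\tilde S$ lies in a cell of $\operatorname{Del}(H_i^0)$. The smallest such cell $F$ satisfies $\operatorname{dist}(\tilde\xi,F^*)\le\varepsilon$.

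*Proof.* The function $f$ is uniformly strongly concave and $\nabla f(x_i^0)$ is small. So $\xi$ is unique and close to $x_i^0$, and
$$C^{-1}|z-\xi|^2\le f(\xi)-f(z)\le C|z-\xi|^2 .$$
Comparison with a node nearest to $\xi$ gives $S\subset B(\xi,Ch)$. Enlarge $C$ so that this ball also contains the nodes nearest to $\xi$ for the form $H_i^0$. On the ball,
$$f(z)=f(\xi)-\tfrac{h^2}2\big(H_i^0[\tilde z-\tilde\xi]+o(1)\big),$$
where $o(1)$ tends to zero with $h+\|f-s_i\eta_{p^0}\|_{C^2}$. Apply Lemma 7. ∎

The next lemma serves for both the Lasso and C-BP.

**Lemma 10.** Given $C_0$, there are $c$, $C$ and $\mathcal U$ with the following property. Let $(m,p)\in\mathcal U$ be nondegenerate, $h\le c$, $0<\lambda\le\bar\lambda$ and $0\le\sigma\le C_0h^2$. Suppose $q\in\mathcal H$, maps $\psi_i\in C^2(B_i;\mathcal H)$ and measures $\mu_i\ge0$ on $G_\tau\cap B_i$ satisfy:

* (L0) $\|\psi_i-s_i\varphi\|_{C^1}\le C_0\sigma$ and $\|\psi_i-s_i\varphi\|_{C^2}\le C_0h$;
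* (L1) $\sum_i\int\psi_i\,d\mu_i-\Phi m=\lambda(p-q)$ and $\|q-p\|\le c$;
* (L2) $f_i:=\langle q,\psi_i\rangle\le1$ on $G_\tau\cap B_i$, with equality on $\operatorname{supp}\mu_i$;
* (L3) $\int|z-x_i|^2d\mu_i\le C_0\sigma$.

Put $S_i=\{z\in G_\tau\cap B_i:f_i(z)=1\}$. Then:

1. $\mu_i\ne0$, $S_i\subset B(x_i,Ch)$, and $\tilde S_i$ lies in a cell of $\operatorname{Del}(H_i^0)$.
2. $|\hat a_i-a_i|+|b_i-x_i|\le C(\lambda h+\sigma)$.
3. If the $H_i^0$ are generic, the vectors $\psi_i(z)$, for $z\in S_i$ and $1\le i\le N$, are linearly independent.
4. Fix $(m,p)=(m^0,p^0)$ and $\lambda$. Let $F_i$ be the smallest cell containing $\operatorname{supp}\mu_i$ in lattice coordinates. Then $\operatorname{dist}(\tilde x,T_F)\to0$ uniformly as $h+\|q-p\|\to0$.

*Proof.* **1.** Put $\alpha_i=\hat a_i-a_i$ and $\beta_i=\int(z-x_i)\,d\mu_i$. Taylor's formula with (L0), (L1) and (L3) gives
$$\lambda(p-q)=\Gamma(\alpha,\beta)+O\big(\sigma(1+|\alpha|)\big).$$
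Uniform injectivity gives $|\alpha|+|\beta|\le C(\bar\lambda\|p-q\|+\sigma)$. For small $c$ we get $a_i/2\le\hat a_i\le2a_i$, and so
$$\lambda(p-q)=\Gamma(\alpha,\beta)+O(\sigma).\tag{8}$$
By (L3), $\operatorname{supp}\mu_i$ contains a point within $Ch$ of $x_i$. By (L2), $S_i$ is then the set of maximizers of $f_i$ on $G_\tau\cap B_i$. Lemma 9 applies to $f_i$ and gives part 1. It also shows that the maximizer $\xi_i$ of $f_i$ on $B_i$ satisfies $|\xi_i-x_i|\le Ch$.

**2.** We have $\nabla f_i(\xi_i)=0$, and $f_i=1$ at a point within $Ch$ of $\xi_i$. Hence
$$f_i(x_i)=1+O(h^2),\qquad g_i:=\nabla f_i(x_i)=O(h).$$
By (L0), $\Gamma^*(q-p)=(0,g)+O(h^2)$. Applying $\Gamma^*$ to (8) gives
$$\Gamma^*\Gamma(\alpha,\beta)=-\lambda(0,g)+O(\sigma+\lambda h^2).\tag{9}$$
Since $b_i-x_i=\beta_i/\hat a_i$, part 2 follows.

**3.** Suppose $\sum\int\psi_i\,d\nu_i=0$ for signed measures $\nu_i$ on $S_i$. Put $\alpha'_i=\nu_i(S_i)$ and $\beta'_i=\int(z-x_i)\,d\nu_i$. The sets $\tilde S_i$ are affinely independent, have finitely many possible shapes, and are at bounded distance from $\tilde x_i$. Therefore $|\nu_i|(S_i)\le C(|\alpha_i'|+|\beta_i'|/h)$. By Taylor's formula,
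$$\|\Gamma(\alpha',\beta')\|\le Ch^2\sum_i|\nu_i|(S_i)\le Ch(|\alpha'|+|\beta'|).$$
For small $h$ this forces $\alpha'=\beta'=0$, and hence $\nu_i=0$.

**4.** Eliminating $\alpha$ from (9) gives $M\beta+\lambda g=O(h^2)$. By part 2, $\beta=A(b-x)+O(h^2)$. Since $f_i\to s_i\eta_p$ in $C^2$, we have $g_i=H_i(\xi_i-x_i)+o(h)$. Dividing by $h$ yields
$$W\tilde x=MA\,\tilde b+\lambda H\,\tilde\xi+o(1).$$
Here $\tilde b\in F$, and $\operatorname{dist}(\tilde\xi,F^*)\to0$ by Lemma 9. ∎

## 5. Proofs for the Lasso

### Proof of Theorem 1

Put $\sigma=h\delta$. Let $\nu_i$ be the product probability measure with mean $x_i$ on the corners of a grid cube containing $x_i$. A coordinate of $x_i$ at distance $t\le\delta$ from $h\mathbb Z$ contributes variance $t(h-t)$. Hence $\int|z-x_i|^2d\nu_i\le d\sigma$.

The measure $\nu=\sum s_ia_i\nu_i$ has the same total variation as $m$, and Taylor's formula gives $\|\Phi(\nu-m)\|\le C\sigma$. By (1), every Lasso solution $\mu$ satisfies
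$$J(\mu)-J(m)\le J(\nu)-J(m)\le C(\sigma^2+\lambda\sigma)\le C\lambda\sigma .$$
Put $q=(y-\Phi\mu)/\lambda$, so that $\Phi(\mu-m)=\lambda(p-q)$. Both terms in (1) are nonnegative, so
$$\|q-p\|\le C\sqrt{\sigma/\lambda},\qquad|\mu|(\mathbb T^d)-\int\eta_p\,d\mu\le C\sigma.\tag{10}$$
For small $c$, (6) therefore applies to $q$.

The Lasso optimality conditions say that $|\eta_q|\le1$ on $G$ and $\eta_q=\operatorname{sign}\mu$ on $\operatorname{supp}\mu$. By (6), $\mu=\sum s_i\mu_i$ with $\mu_i\ge0$ carried by $B_i$. Conditions (L0)–(L2) hold with $\psi_i=s_i\varphi$, and (L3) follows from (7) and (10). Parts 1 and 2 of Lemma 10 give (a) and (b).

By strict convexity of the data term, all solutions have the same $\Phi\mu$, hence the same $q$ and the same sets $S_i$. In the generic case, part 3 of Lemma 10 gives uniqueness. Moreover, $\operatorname{supp}\mu_i$ is then the vertex set of a simplex of the triangulation, and $b_i$ lies in its relative interior. Together with (b), this proves (c). ∎

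### Proof of Theorem 4

The tiling is Lemma 8. Apply Theorem 1 with $(m^0,p^0)=(m,p)$ and $\bar\lambda=\lambda$. Its hypotheses hold for large $n$, and $q\to p$ by (10).

Let $F'$ be the product of the smallest cells associated with a solution. By part 4 of Lemma 10, $\operatorname{dist}(nx,T_{F'})<\varepsilon$ for large $n$. Under the hypothesis of (a), $T_{F'}$ therefore meets the interior of $T_F$. Lemma 8 gives $F'=F$.

Under the hypothesis of (b), $nx$ is equidistributed modulo $\mathbb Z^{Nd}$ by Weyl's theorem. Letting $\varepsilon\to0$ in (a), the translation class of $F$ is selected on a set of integers of lower density at least $\operatorname{vol}T_F$. There are finitely many classes and these volumes sum to $1$. So each density exists and equals $\operatorname{vol}T_F$. Finally, $k_i=\dim F_i+1$ in the generic case, so (3) is (5). ∎

### Proof of Corollary 2

We use the implicit-function argument of [2, 7]. Consider the $C^1$ map
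$$\Theta(a,x,\lambda,y)=\Gamma^*(\Phi m-y)+\lambda(\mathbf 1,0),$$
where $m$ and $\Gamma$ depend on $(a,x)$. If $(m,p)$ is nondegenerate, $\lambda\ge0$ and $y=\Phi m+\lambda p$, then $\Theta=0$. At such a point, with $Z=\operatorname{diag}(0,HA^{-1})$,
$$d\Theta=(\Gamma^*\Gamma+\lambda Z)(da,A\,dx)-\Gamma^*dy+(\mathbf 1,0)\,d\lambda .\tag{11}$$
The derivative in $(a,x)$ is invertible.

Apply the implicit function theorem at $m=m^0$, $\lambda=0$. For $\|w\|\le\lambda$ and small $\lambda$, it gives a solution of $\Theta=0$ with
$$\big(a-a^0,A(x-x^0)\big)=(\Gamma^*\Gamma)^{-1}\big(\Gamma^*w-\lambda(\mathbf 1,0)\big)+o(\lambda),$$
the operators being taken at $m^0$. Block elimination and a first-order expansion of $\Phi m$ give
$$x=x^0+\lambda v+O(\|w\|)+o(\lambda),\qquad p:=\frac{y-\Phi m}\lambda=p_V+O(\|w\|/\lambda)+o(1).$$
The equation $\Theta=0$ says that $\Gamma^*p=(\mathbf 1,0)$ at $m$. So $(m,p)$ is a nondegenerate pair in $\mathcal U$. Also $\delta\le\delta_0+C\lambda$, so $h\delta/\lambda$ is small. Theorem 1 applies, and its part (b) gives (2).

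Part 1 follows from $|b_i-x_i^0|\le C\lambda$ and Theorem 1(c).

In part 2, (2) shows that $(b_i-x_i^0)/h=(\lambda/h)v_i'$ with $v_i'$ as close to $v_i$ as we wish. For small $\lambda/h$ this point is interior to $\Delta_i$, which identifies the support.

It remains to identify the extended support. Take $w=0$ and fix $h$. The vector $q$ lies in the span of the active columns, because these include the $\varphi(x_i^0)$. Its inner products with them are prescribed. So $q$ is the same for all small $\lambda$.

For all these $\lambda$, it maximizes $\langle y,q'\rangle-\frac\lambda2\|q'\|^2$ subject to $|\eta_{q'}|\le1$ on $G$. Hence it maximizes $\langle y,q'\rangle$ under this constraint and has least norm among the maximizers. Thus $\eta_q$ is the minimal-norm certificate. By (6) it saturates only in the balls $B_i$. Its saturation set $S_i$ lies in one cell and contains the vertices of a $d$-simplex of the triangulation, so it equals that vertex set. ∎

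### Proof of Proposition 3

**1.** Define $\alpha,\beta$ as in Lemma 10, and put
$$\Sigma_i=\int(z-x_i)(z-x_i)^\top d\mu_i,\qquad \varrho=|\alpha|+|\beta|+\sum_i\operatorname{tr}\Sigma_i .$$
Write $u:=\Phi(\mu-m)=u_0+u_1$, where
$$u_0=\Gamma(\alpha,\beta)+\tfrac12\sum_{i,k,l}s_i(\Sigma_i)_{kl}\,\partial_{kl}\varphi(x_i).$$
Linear independence gives $\|u_0\|\ge\varrho/C$. Taylor's formula gives $\|u_1\|\le o(1)\varrho$ as $c\to0$.

The vector $u_0$ lies in a fixed finite-dimensional subspace of $\overline{\operatorname{span}}\,\varphi(\mathbb T^d)$, and $u_0\mapsto\|\eta_{u_0}\|_\infty$ is a norm on that subspace. Therefore, for small $c$,
$$\max_G|\eta_u|\ge\|\eta_{u_0}\|_\infty-Ch\|u_0\|-C\|u_1\|\ge\varrho/C .$$
But $u=\lambda(p-q)$ and $|\eta_p|,|\eta_q|\le1$ on $G$. Hence $\varrho\le C\lambda$.

Some coordinate $x_{i,l}$ is at distance $t\in[\delta/\sqrt d,h/2]$ from $h\mathbb Z$. For a suitable sign, $\zeta=\pm(z_l-x_{i,l})$ satisfies $(\zeta+t)(\zeta+t-h)\ge0$ on $G$. Integrating against $\mu_i$ gives
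$$t(h-t)(a_i+\alpha_i)\le\operatorname{tr}\Sigma_i+h|\beta_i| .$$
Thus $h\delta\le C\varrho\le C\lambda$.

**2.** Take $\langle\varphi(z),\varphi(z')\rangle=R(z-z')$, where $R$ is a product of nonconstant Dirichlet kernels normalized by $R(0)=1$. Let $x=\frac12\mathbf 1$, $m=\delta_x$ and $p=\varphi(x)$. This pair is nondegenerate. Fix $\lambda$ and let $n$ be large and odd.

The Lasso is invariant under the group of order $2^d$ generated by the coordinate reflections about $x$. Averaging a solution over this group gives an invariant solution. By Theorem 1 it is nonzero and supported near $x$. The group acts freely on the nodes near $x$, so this solution has at least $2^d$ atoms. ∎

## 6. Proof of Theorem 5

The C-BP cone is generated by the vectors $(1,\frac h2e)$, $e\in\{\pm1\}^d$. So every C-BP solution comes from a solution $\mu$ of the nonnegative Lasso with atoms
$$\psi_e(z)=\varphi(z-\tfrac h2e)+\tfrac h2D\varphi(z-\tfrac h2e)e,\qquad(z,e)\in G'\times\{\pm1\}^d .$$
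Taylor's formula gives $\|\psi_e-\varphi\|_{C^1}\le Ch^2$, $\|\psi_e-\varphi\|_{C^2}\le Ch$ and, uniformly in $z$,
$$\psi_e=\varphi-\tfrac{h^2}8D^2\varphi[e,e]+\tfrac{h^3}{24}D^3\varphi[e,e,e]+o(h^3).\tag{12}$$
Shrink the balls $B_i$. By (6), (12) and the hypothesis on $e_i$, for all $q$ near $p^0$ and all small $h$,
$$\langle q,\psi_e\rangle<\langle q,\psi_{e_i}\rangle\ \text{ on }B_i\ \ (e\ne e_i),\qquad\langle q,\psi_e\rangle<1\ \text{ off }\textstyle\bigcup B_i\ \ (\text{all }e).\tag{13}$$
In the first inequality, the $h^2$ term decides when $e\ne\pm e_i$. When $e=-e_i$ the $h^2$ terms cancel exactly, and the $h^3$ term decides.

Write $\Psi\mu=\int\psi_e(z)\,d\mu$. As in (1), the objective minus $J(m)$ equals
$$\mathcal E(\mu)=\tfrac12\|\Psi\mu-\Phi m\|^2+\lambda\int\big(1-\langle p,\psi_e(z)\rangle\big)d\mu .$$

*Upper bound.* Let $z_i\in G$ be nearest to $x_i$. The feasible point $u_{z_i}=a_i$, $u'_{z_i}=a_i(x_i-z_i)$ has the same mass as $m$, and reproduces $\Phi m$ up to $O(\delta^2)=O(\kappa)$. So $\mathcal E(\mu)\le C\lambda\kappa$. Since $J(m)\le C\lambda$, the mass of $\mu$ is at most $C$.

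*Lower bound.* We claim that $1-\langle p,\psi_e(z)\rangle\ge-C\kappa$ on $G'$. Off the balls this follows from (13). On $B_i$, (7) gives
$$1-\langle p,\psi_e(z)\rangle\ge\tfrac{c_0}2|z-x_i|^2-Ch^2,\tag{14}$$
which proves the claim for $d\ge2$. For $d=1$, (14) leaves only the case $|z-x_i|\le Ch$. There we use $|z-x_i|\ge h/2-\delta\ge0$ and (12):
$$1-\langle p,\psi_e(z)\rangle=\tfrac{H_i}2\big(|z-x_i|^2-\tfrac{h^2}4\big)+O(h^3)\ge-C(h\delta+h^3).$$

*Conclusion.* Put $q=(y-\Psi\mu)/\lambda$. The two bounds give $\|q-p\|\le C\sqrt{\kappa/\lambda}$, so (13) applies to $q$. Optimality says that $\langle q,\psi_e(z)\rangle\le1$ for all atoms, with equality on $\operatorname{supp}\mu$. By (13), $\mu$ is carried by $\bigcup_i(G'\cap B_i)\times\{e_i\}$. This is the assertion $u_z'=\frac h2u_ze_i$.

Let $\mu_i$ be the part of $\mu$ in $B_i$. The output of C-BP is $\sum\mu_i$. Conditions (L0)–(L2) hold with $\psi_i=\psi_{e_i}$, $\tau=\frac12\mathbf 1$ and $\sigma=h^2$. Condition (L3) follows from (14), the mass bound and $\mathcal E(\mu)\le C\lambda h^2$.

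Parts 1–3 of Lemma 10 now give (a)–(c), since $\Psi\mu$ is the same for all solutions. For fixed $\lambda$ we have $q\to p$, so part 4 applies and the proof of Theorem 4 is unchanged. ∎

## 7. Proof of Theorem 6

We use the weak continuity of Jacobian determinants [12, §8.2.4]: if $g_n:\mathcal H\to\mathcal H$ are uniformly Lipschitz and converge locally uniformly to $g$, then $\det Dg_n\to\det Dg$ weak-* in $L^\infty$. Our use of it is akin to the continuity of support measures of convex bodies [13, Ch. 4].

Define $K_n$ and $P_n$ from $\mathcal D_n$ as $K$ and $P$ were defined from $\mathcal D$.

**Step 1: for almost every $y$, $DP_n(y)$ is an orthogonal projector of rank $k_n(y)$.** This is the fact behind [6]; we include the argument.

For a face $E$ of the polyhedron $K_n$, including $K_n$ itself, let $N_E$ be its normal cone. It is generated by the atoms whose constraints are tight on $E$. The sets $\operatorname{relint}E+\operatorname{relint}N_E$ are open and cover $\mathcal H$ up to a null set. On each of them $P_n$ is affine, and its linear part is the orthogonal projector onto $\operatorname{span}N_E$.

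By the optimality conditions, the solutions for such a $y$ are exactly the representations of $P_n(y)$ as a nonnegative combination of the tight atoms. Carathéodory's theorem gives $k_n(y)\le\dim N_E$. If the inequality is strict, $P_n(y)$ lies in one of finitely many proper subspaces of $\operatorname{span}N_E$. This happens only for $y$ in a null set. Hence
$$t^{k_n(y)}=\det\big(I+(t-1)DP_n(y)\big)\quad\text{a.e.}\tag{15}$$

**Step 2: $P_n\to P$ locally uniformly.** Let $\varepsilon_n$ be the Hausdorff distance between $\mathcal D_n$ and $\mathcal D$. If $r\in K$, then $r/(1+\varepsilon_n\|r\|/\lambda)\in K_n$. So $\limsup\operatorname{dist}(y,K_n)\le\operatorname{dist}(y,K)$.

The sequence $\operatorname{proj}_{K_n}y$ is bounded and its cluster points lie in $K$. It therefore converges to $\operatorname{proj}_Ky$. The maps $P_n$ are $1$-Lipschitz, so the convergence is locally uniform.

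**Step 3: the limit law.** Apply weak continuity to $g_n=\mathrm{id}+(t-1)P_n$, and integrate (15) against the density of $Y$. This gives the stated limit. Since $k_n\le\dim\mathcal H$, convergence of the generating polynomials is convergence in law.

The map $P$ is the $1$-Lipschitz gradient of the convex function $\frac12\operatorname{dist}(\cdot,K)^2$. So $DP$ is almost everywhere symmetric, with eigenvalues $\theta_j\in[0,1]$. The determinant equals $\prod_j(1-\theta_j+t\theta_j)$, the generating function of a sum of independent Bernoulli variables.

**Step 4: nondegenerate data.** By (11) and the implicit function theorem, data near $y$ come from nondegenerate pairs depending on the data in a $C^1$ way. There $P=\Phi m$, which gives the formula of [7]:
$$DP(y)=\Gamma(\Gamma^*\Gamma+\lambda Z)^{-1}\Gamma^* .$$
Sylvester's determinant identity and a Schur complement then give
$$\det\big(I+(t-1)DP(y)\big)=\frac{\det(t\,\Gamma^*\Gamma+\lambda Z)}{\det(\Gamma^*\Gamma+\lambda Z)}=t^N\,\frac{\det(tMA+\lambda H)}{\det(MA+\lambda H)} .$$
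This is the generating function of (4). ∎

## References

1. V. Duval, G. Peyré, *Sparse spikes deconvolution on thin grids*, arXiv:1503.08577. Published in two parts: *Sparse regularization on thin grids I: the Lasso* and *Sparse spikes super-resolution on thin grids II: the continuous basis pursuit*, Inverse Problems 33 (2017).
2. V. Duval, G. Peyré, *Exact support recovery for sparse spikes deconvolution*, Found. Comput. Math. 15 (2015).
3. A. Koulouri, P. Heins, M. Burger, *Adaptive superresolution in deconvolution of sparse peaks*, arXiv:2007.05636.
4. G. Still, *Discretization in semi-infinite programming: the rate of convergence*, Math. Program. 91 (2001).
5. A. Flinth, F. de Gournay, P. Weiss, *On the linear convergence rates of exchange and continuous methods for total variation minimization*, Math. Program. 190 (2021); and *Grid is good: adaptive refinement algorithms for off-the-grid total variation minimization*, arXiv:2301.07555.
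6. R. J. Tibshirani, J. Taylor, *Degrees of freedom in lasso problems*, Ann. Statist. 40 (2012); C. Dossal, M. Kachour, J. Fadili, G. Peyré, C. Chesneau, *The degrees of freedom of the Lasso for general design matrix*, Statist. Sinica 23 (2013).
7. C. Poon, G. Peyré, *Degrees of freedom for off-the-grid sparse estimation*, arXiv:1911.03577.
8. C. Poon, G. Peyré, *Super-resolved Lasso*, arXiv:2311.09928.
9. C. Ekanadham, D. Tranchina, E. Simoncelli, *Recovery of sparse translation-invariant signals with continuous basis pursuit*, IEEE Trans. Signal Process. 59 (2011).
10. A. Schürmann, *Computational Geometry of Positive Definite Quadratic Forms*, AMS, 2009.
11. H. Edelsbrunner, *Deformable smooth surface design*, Discrete Comput. Geom. 21 (1999).
12. L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.
13. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
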